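\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\newtheorem*{standing}{Standing Hypothesis}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ca}{\widetilde\angle}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\bd}{\partial}

\title[Flat Strips and the Tits Alternative]{Flat Strips and the Tits Alternative for Nonpositively Curved Manifolds}
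\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ act properly discontinuously, cocompactly, and by isometries on a Hadamard manifold $X$ of any dimension and rank.
We prove that every subgroup of $\Gamma$ is virtually abelian or contains a nonabelian free group, provided that each flat rectangle in an asymptotic cone of $X$ is, near some point of its base, a limit of flat rectangles in $X$.
With no hypothesis on $X$, we prove that any subgroup violating this alternative has a finitely generated subgroup whose random walks converge, in the two time directions, to points that are almost surely not joined by a geodesic.
The proof studies the minimal sets of the subgroup in the Tits boundary, and uses no rank one isometries.
\end{abstract}

\maketitle

\section{Introduction}

Rank rigidity divides nonpositively curved spaces with a geometric group action into those with a rank one axis and those that are products, symmetric spaces, or buildings.
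For $\mathrm{CAT}(0)$ spaces with one-dimensional Tits boundary, Ricks \cite{ricks} obtained rigidity from a minimal set at infinity.
Stadler \cite{stadler} then settled the case without $3$-flats, and Cavallucci, Lytchak, and Stadler \cite{cls1,cls2} recently proved the Rank Rigidity Conjecture for geometric actions.

Rank rigidity finds free subgroups in the whole group.
It says little about an arbitrary subgroup, which need not act cocompactly on any convex set and may contain no rank one isometry.
The following problem (see \cite{bestvina}) remains open, even for Riemannian manifolds.

\begin{conjecture*}[Tits Alternative]
If $\Gamma$ acts geometrically on a proper $\mathrm{CAT}(0)$ space, then every subgroup of $\Gamma$ is virtually abelian or contains a nonabelian free group.
\end{conjecture*}

It is known for linear groups \cite{tits}, for cube complexes \cite{sw}, and for two-dimensional complexes \cite{op}.
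For closed manifolds, the assertion about $\Gamma$ itself is due to Ballmann and Eberlein \cite{be}.
Torsion subgroups were shown to be finite only recently \cite{hijkw}.

The three general cases rest on an algebraic or a cell structure.
We work with a smooth Hadamard manifold $X$, and place no bound on its dimension or its rank.
A \emph{flat rectangle} in a metric space is an isometric embedding of a Euclidean rectangle $[0,a]\times[0,b]$, with $a,b>0$.

\begin{definition}\label{exact}
We say $X$ has \emph{exact strips} if every flat rectangle in every asymptotic cone of $X$ restricts, on some $[a_0,a_1]\times[0,b_0]$ with $a_0<a_1$ and $b_0>0$, to an ultralimit of flat rectangles in $X$.
\end{definition}

The condition is vacuous in negative curvature.
For symmetric spaces it follows from the description of asymptotic cones in \cite{kl}.
It asks for exactness on just one piece of the rectangle, which may be arbitrarily small.
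We know of no closed nonpositively curved manifold whose universal cover fails it.

\begin{maintheorem}[Theorem \ref{thmA}]\label{A}
Let $\Gamma$ act geometrically on a Hadamard manifold with exact strips.
Then every subgroup of $\Gamma$ is virtually abelian or contains a nonabelian free group.
\end{maintheorem}

Our second result applies to every closed manifold of nonpositive curvature.

\begin{maintheorem}[Theorem \ref{thmB}]\label{B}
Let $\Gamma$ act geometrically on a Hadamard manifold $X$.
Suppose a subgroup of $\Gamma$ is not virtually abelian and contains no nonabelian free group.
Then it has a finitely generated subgroup with the following property.
Every symmetric, finitely supported, generating random walk has positive drift, and almost surely its forward and backward limit points are at Tits distance $\pi$ and are not joined by a geodesic in $X$.
\end{maintheorem}

We do not prove the conjecture for all closed manifolds.
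The theorems reduce it to either of two geometric statements: that strips are always exact, or that the two ends of such a random walk are joined by a geodesic whenever the drift is positive and there is no fixed point in the boundary of an invariant convex set.
Both statements are left open.

A key step in \cite{ricks} is that a proper minimal set meets a round circle in finitely many points.
That step uses the folding operators of Guralnik and Swenson \cite{gs}, which require cocompactness.
We replace folding by a random walk, and the circle by the suspension between the two ends of the walk.
Ping-pong shows that, without free subgroups, each minimal set meets this suspension at a whole interval of latitudes (Lemma \ref{pingpong}).
An entropy estimate shows that the meridians through these points are, near each pole, determined by the corresponding half of the walk (Proposition \ref{regular}).
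This is the only place where the extra hypotheses are needed.
Finally, a sequence of extremal problems turns those meridians into too many orthogonal directions in the Tits cone (Section \ref{sec:dim}).

Several ingredients have antecedents.
The martingale argument follows Furstenberg and Guivarc'h--Raugi \cite{gr}.
The use of an energy-minimizing point follows Izeki \cite{izeki}, and the descent along a ray to a fixed point is standard (see \cite{hijkw}).
The entropy estimate is in the spirit of Ledrappier and Young \cite{ly}.

\section{The Spaces}

\begin{convention}
Throughout, $X$ is a smooth Hadamard manifold and $\Gamma$ acts on it geometrically.
So the curvature tensor and its derivatives are bounded.
We put $N=\dim X+2$.
At infinity, topological terms refer to the cone topology and metric terms to the angle metric $\angle$.
The Busemann function $b_\zeta$ vanishes at a base point $o$, and $\ca$ denotes a Euclidean comparison angle.
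Our reference for $\mathrm{CAT}(0)$ geometry is \cite{bh}.
\end{convention}

\subsection{The Tits cone}
Let $Y\subseteq X$ be closed and convex, and let $T$ be the Euclidean cone over $(\bd Y,\angle)$.
This is a complete $\mathrm{CAT}(0)$ space.
We identify $\bd Y$ with the unit vectors of $T$, and write
\[
\ip xy=|x||y|\cos\angle(x,y),\qquad d(x,y)^2=|x|^2+|y|^2-2\ip xy .
\]
Let $x+y$ be twice the midpoint of $[x,y]$.
The function $-\ip\cdot y$ is a multiple of a Busemann function on $T$.
Hence $\ip\cdot y$ is concave, and
\begin{equation}\label{super}
\ip z{x+y}\ge\ip zx+\ip zy .
\end{equation}

If points $x_n,y_n\in X$ converge to $x,y\in\bd X$, then
\begin{equation}\label{lsc}
\angle(x,y)\le\liminf\ca_o(x_n,y_n).
\end{equation}
Likewise $\ip\cdot\cdot$ is upper semicontinuous on pairs of fixed norms.
Since geodesics in $T$ are unique, this has the following consequence: on pairs $(x,y)$ with fixed norms and fixed $\ip xy$, the point of $[x,y]$ with a given parameter depends continuously on the pair.

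Suppose $\xi,\eta\in\bd Y$ and $\angle(\xi,\eta)=\pi$.
Then $\ip x\xi+\ip x\eta\le0$ for all $x\in T$.
Equality holds exactly on the parallel set $P$ of the line in $T$ through $\eta,0,\xi$.
This set splits as $\R\times Z$, and its first coordinate is the \emph{height} $s(x)=\ip x\xi$.
On $P$ the maps $x\mapsto x+L\xi$ and $x\mapsto x+L\eta$ are the translations by $L$ and $-L$.
In particular
\begin{equation}\label{translate}
\ip x{y+L\xi}=\ip xy+Ls(x)\qquad(x,y\in P).
\end{equation}

\subsection{Dimension}
By Kleiner \cite[Theorem C]{kleiner}, $T$ has geometric dimension at most $\dim X$.
We use this in two ways.

\begin{lemma}\label{bary}
Let $z$ be the barycenter of $q_1,\dots,q_N\in T$, with equal weights.
Then $z$ lies in the closed convex hull of $N-1$ of these points.
Also $\ip zy\ge\frac1N\sum_a\ip{q_a}y$ for all $y\in T$.
\end{lemma}

\begin{proof}
By \cite[Section 4]{kleiner}, a barycentric simplex of dimension greater than $\dim T$ is degenerate: its image lies in the image of its boundary.
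This gives the first assertion.
The second is Jensen's inequality \cite{sturm}.
\end{proof}

\begin{lemma}\label{right}
There is $\eps_*>0$ for which the following configuration does not exist in $T$: points $\alpha,q_1,\dots,q_N$ and finite sets $K_1=\{q_1\},K_2,\dots,K_N$ missing $\alpha$, such that for each $b\ge2$,
\begin{enumerate}
\item $K_b$ is the union, over $e\in K_{b-1}$, of subdivisions of $[e,q_b]$ whose consecutive points subtend comparison angles at most $\eps_*$ at $\alpha$;
\item $\angle_\alpha(e,q_b)\ge\frac\pi2-\eps_*$ and $\ca_\alpha(e,q_b)\le\frac\pi2+\eps_*$ for all $e\in K_{b-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose such configurations exist as $\eps_*\to0$.
Let $\Sigma$ be an ultralimit of the spaces of directions at $\alpha$.
It is $\mathrm{CAT}(1)$, of dimension less than $\dim X$ by \cite[Lemma 11.1]{lytchak}.
Let $v_b\in\Sigma$ and $W_b\subseteq\Sigma$ be the limits of the directions to $q_b$ and to $K_b$.

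By Alexandrov's lemma, the comparison angles along a subdivision of $[e,q_b]$ add up to at most $\ca_\alpha(e,q_b)$.
Hence every point of $W_{b-1}$ is at distance $\frac\pi2$ from $v_b$, and $W_b$ is the union of the segments from $v_b$ to $W_{b-1}$.
If $W_{b-1}$ is convex, the equality case of triangle comparison makes $W_b$ the spherical join of $W_{b-1}$ with a point.
By induction, $W_N$ is a right-angled spherical simplex of dimension $N-1>\dim\Sigma$, which is absurd.
\end{proof}

\section{The Group Action}

\subsection{Random walks}
Let $H\le\Gamma$ preserve $Y$, and take $o\in Y$.
Let $\mu$ be a symmetric probability measure whose support $S$ is finite and generates $H$.
Put $\Omega=S^\Z$ and $\PP=\mu^\Z$, and let $\theta$ be the shift.
For $\w=(g_i)$, define $w_0=1$ and $w_k=w_{k-1}g_k$ for all $k\in\Z$.
The \emph{future} of $\w$ is $(g_i)_{i\ge1}$ and its \emph{past} is $(g_i)_{i\le0}$.
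Reversing time preserves the law of the walk.

Suppose the drift $\ell=\lim d(o,w_no)/n$ is positive.
By Karlsson and Margulis \cite{km}, almost surely $w_no$ is within $o(n)$ of the point at distance $\ell n$ on a ray from $o$ to some $\xi\in\bd Y$.
In the same way $w_{-n}o$ tracks a ray to some $\eta\in\bd Y$.
Since $d(w_{-n}o,w_no)/n\to2\ell$ in probability, $\angle(\xi,\eta)=\pi$.
We write $P(\w)$ for the corresponding parallel set in $T$.
For each $x\in\bd Y$ we have $b_x(w_no)/\ell n\to-\ip x\xi$.

\subsection{Minimal sets}
A \emph{minimal set} is a minimal nonempty closed $H$-invariant subset of $\bd Y$.

\begin{lemma}\label{maxp}
Let $\Phi(x,\w)$ be a bounded measurable function on $\bd Y\times\Omega$.
Suppose it is upper semicontinuous in $x$, depends on $\w$ only through the past, and satisfies $\Phi(g_1^{-1}x,\theta\w)=\Phi(x,\w)$.
Put $\phi(x)=\EE\,\Phi(x,\cdot)$.
\begin{enumerate}
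\item The function $\phi$ attains its maximum on a closed invariant set, and for each $x$ we have $\Phi(x,\cdot)\le\max\phi$ almost surely.
\item On a minimal set $M$, $\phi$ is constant, and for each $x\in M$ we have $\Phi(x,\cdot)=\phi(x)$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fatou's lemma $\phi$ is upper semicontinuous, and $\phi(x)=\sum_g\mu(g)\phi(gx)$.
So on any closed invariant set, the maximum of $\phi$ is attained on a closed invariant subset.
The conditional expectation of $\Phi(x,\cdot)$ given $g_0,\dots,g_{1-n}$ is $\phi(w_{-n}^{-1}x)$.
This converges almost surely to $\Phi(x,\cdot)$.
\end{proof}

Define
\[
D(x)=-\EE\ip x\eta=-\EE\ip x\xi\qquad(x\in T).
\]
This function is convex, $1$-Lipschitz, and positively homogeneous.
By Lemma \ref{maxp}, it has a constant value $d_M$ on each minimal set $M$, and
\begin{equation}\label{const}
\ip x\eta=\ip x\xi=-d_M\quad\text{almost surely, for each fixed }x\in M.
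\end{equation}

\subsection{A reduction}

\begin{lemma}\label{reduce}
Suppose $H_0\le\Gamma$ is not virtually abelian and contains no nonabelian free group.
Then some finitely generated $H\le\Gamma$, conjugate into $H_0$, preserves a closed convex set $Y$ with $\bd Y\neq\emptyset$ and has the following property: for every $\mu$ as above, $\ell>0$ and $D>0$ on $\bd Y$.
\end{lemma}

\begin{proof}
Virtually solvable subgroups of $\Gamma$ are virtually abelian and finitely generated, and ascending chains of them stabilize \cite[II.7.5, II.7.8]{bh}.
So a subgroup that is not virtually abelian has a finitely generated subgroup that is not.
Consider pairs $(H,Y)$, where $H$ is finitely generated, conjugate into $H_0$, and not virtually abelian, and $Y\ne\emptyset$ is closed, convex, and $H$-invariant.
Closed convex subsets of $X$ are manifolds with boundary, with totally geodesic interior \cite{cg}.
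Choose a pair with $\dim Y$ least.

We claim that the stabilizer in $H$ of any $\zeta\in\bd Y$ is virtually abelian.
If not, the kernel of its Busemann character contains a finitely generated group $H_1$ that is not virtually abelian.
Let $r$ be a ray in $Y$ to $\zeta$, and choose $\gamma_i\in\Gamma$ with $\gamma_ir(i)$ bounded.
Each generator of $H_1$ has bounded displacement along $r$.
So, along a subsequence, its conjugates by $\gamma_i$ are constant.
These conjugates generate a conjugate $H_1'$ of $H_1$.
We may assume that $\gamma_iY$ converges to a convex set $Y'$ and that $\gamma_ir(i+\cdot)$ converges to a line $c$.
Then $\dim Y'\le\dim Y$.
The group $H_1'$ preserves $Y'$, the parallel set of $c$, and the Busemann function of $c$.
So it preserves a cross-section of the parallel set of $c$ in $Y'$.
That cross-section has smaller dimension than $Y$, which proves the claim.

In particular $H$ fixes no point of $\bd Y$, so the convex function $\sum\mu(g)d(x,gx)^2$ has a minimum on $Y$.
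Take $o$ to be a minimum point.
The vector $V=\sum\mu(g)\exp_o^{-1}(go)$ lies in the tangent cone of $Y$ at $o$.
By symmetry of $\mu$, the derivative of our function along $V$ is $-4|V|^2$.
So $V=0$, and by convexity
\[
f(\zeta):=\sum\mu(g)\,b_\zeta(go)\ge\langle\nabla b_\zeta(o),V\rangle=0 .
\]

Suppose $\ell=0$, or $\min_{\bd Y}D\le0$.
Choose a minimal set $M$, with $d_M\le0$ in the second case, and a stationary measure $\nu$ on $M$.
Then
\[
\int f\,d\nu=\frac1n\int\EE\,b_\zeta(w_no)\,d\nu(\zeta)
\]
for every $n$, and the limit of the right side is $0$ or $\ell d_M$.
As $\nu$ has full support, $f=0$ on $M$.
Thus for $\zeta\in M$ and $g\in S$, the function $b_\zeta$ is affine on $[o,go]$.
It is $C^2$ and convex, so its gradient is parallel along that segment.

View $M$ as a set of unit vectors at $o$.
We have shown that $H$ acts on $M$ preserving inner products, hence acts orthogonally on the span of $M$.
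The kernel of this action is virtually abelian by the claim, and the image is virtually solvable by \cite{tits}.
So $H$ is virtually solvable, a contradiction.
\end{proof}

\begin{standing}
Until Section \ref{sec:end}, $H$, $Y$, and $\mu$ are as in Lemma \ref{reduce}.
Thus $H$ has no nonabelian free subgroup and $d_M>0$ for every minimal set $M$.
We rescale $X$ so that $\ell=1$.
\end{standing}

\subsection{Ping-pong}

\begin{lemma}\label{pingpong}
Let $M$ be minimal and $0<\sigma\le d_M$.
For all large even $n$, with probability at least $\frac15$, there is $\zeta\in M$ such that
\begin{equation}\label{affine}
b_\zeta(w_jo)=-\sigma j+o(n)\qquad(0\le j\le n).
\end{equation}
\end{lemma}

Here and below, error terms are uniform over the event in question.

\begin{proof}
Fix $\eps\in(0,\sigma)$.
Call a word $g$ of length $n$ in $S$ \emph{expanding} if the following holds for every $\zeta\in M$: when $b_\zeta$ increases by at least $(\sigma-\eps)n/2$ along the first half of the path from $o$ to $go$, it increases by more than $(\sigma+\eps)n/2$ along the second half.

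Let $a,b$ be independent random words of length $n$.
For $g\in\{a^{\pm1},b^{\pm1}\}$, let $x_g$ be the middle vertex of its path.
For $g\ne g'$, the points $x_g$ and $x_{g'}$ differ by a product of $n$ independent steps.
So with probability tending to $1$, the midpoint of $[x_g,x_{g'}]$ is within $o(n)$ of $o$.
Convexity then gives
\begin{equation}\label{corner}
b_\zeta(x_{g'})\ge-b_\zeta(x_g)-o(n)\qquad\text{for all }\zeta .
\end{equation}
Fix $\zeta_0\in M$.
By \eqref{const}, also $b_{\zeta_0}(x_g)=d_Mn/2+o(n)$ for all four $g$, with probability tending to $1$.

Suppose in addition that all four words are expanding.
Follow $b_{\zeta_0}$ along the path of a reduced word in $a,b$.
It increases by at least $(\sigma-\eps)n/2$ on the first half of the first letter, so by more than $(\sigma+\eps)n/2$ on the second half.
Apply \eqref{corner} to a translate of $\zeta_0$, which still lies in $M$.
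It shows that the increase on the first half of the next letter is again at least $(\sigma-\eps)n/2$.
By induction $b_{\zeta_0}$ increases along every letter.
So $a,b$ generate a free group, contrary to hypothesis.

Hence a random word fails to be expanding with probability at least $\frac14-o(1)$.
Its path is within $o(n)$ of a geodesic, with probability tending to $1$.
For a point $\zeta$ witnessing the failure, convexity makes both increments $\sigma n/2+O(\eps n)+o(n)$.
A convex function with three nearly collinear values at the ends and the middle of an interval is nearly affine on it.
Now let $\eps\to0$ slowly and reverse time.
\end{proof}

\section{Ruled Strips}

\subsection{Asymptotic strips}
Fix a minimal set $M$ and $0<\sigma\le d_M$.
Given $\zeta$ satisfying \eqref{affine}, let $r_j$ be the ray from $w_jo$ to $\zeta$.
We always discard the event, of probability $o(1)$, on which the path is not within $o(n)$ of a unit speed geodesic.

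In an asymptotic cone at scale $n$, the path becomes a segment on which the limiting Busemann function is affine.
So the rays from its two ends make angles with it that sum to $\pi$, and they bound a flat half-strip.
Thus, for unit vectors $\mathbf e,\mathbf v\in\R^2$ with $\mathbf e\cdot\mathbf v=\sigma$,
\begin{equation}\label{strip}
j\mathbf e+t\mathbf v\mapsto r_j(t)\quad(0\le j,t\le n)\quad\text{preserves distances up to }o(n).
\end{equation}

By a \emph{lift} of $(M,\sigma)$ we mean a probability measure on $\Omega\times M$ that is invariant under $(\w,z)\mapsto(\theta\w,g_1^{-1}z)$, projects to $\PP$, and satisfies $z\in P(\w)$ and $s(z)=\sigma$ almost surely.

\begin{lemma}\label{lift}
Let $k$ be uniform in $\{1,\dots,n\}$ and independent of $\w$.
Let $A_n$ be events determined by $(g_1,\dots,g_n,k)$, with probability bounded below, which change by probability $o(1)$ when $k$ is replaced by $k+1$.
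Suppose that on $A_n$ a point $\zeta(g_1,\dots,g_n)\in M$ satisfies \eqref{affine}.
Then every weak limit of the laws of $(\theta^k\w,w_k^{-1}\zeta)$, conditioned on $A_n$, is a lift.
\end{lemma}

\begin{proof}
Invariance is clear.
The marginals on $\Omega$ have uniformly bounded densities with respect to $\PP$.
So the limiting marginal is $\PP$, by ergodicity.
By Lusin's theorem we may also pass to the limit in the measurable functions $\xi$ and $\eta$.

Choose $m=o(n)$ so large that the errors in \eqref{strip} are $o(m)$.
After translation by $w_k^{-1}$, the points $w_{k+m}o$, $w_{k-m}o$, and $r_k(m)$ converge in law to $\xi$, $\eta$, and $z$.
By \eqref{lsc} and \eqref{strip}, $\ip z\xi\ge\sigma$ and $\ip z\eta\ge-\sigma$.
The sum of these is at most $0$, so both are equalities.
\end{proof}

By Lemma \ref{pingpong}, lifts exist.

\begin{definition}
The pair $(M,\sigma)$ is \emph{ruled} if there is $\beta>0$ such that, for a sequence $n\to\infty$, the following holds with probability bounded below.
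There are $\zeta\in M$ satisfying \eqref{affine}, a unit speed geodesic $c$, and a parallel unit vector field $v$ along $c$, with
\begin{equation}\label{ruled}
d\bigl(\exp(tv(j)),r_j(t)\bigr)=o(n)\qquad(0\le j\le n,\ 0\le t\le\beta n).
\end{equation}
\end{definition}

\begin{lemma}\label{two}
Every pair $(M,\sigma)$ is ruled in each of the following cases:
\begin{enumerate}
\item $X$ has exact strips;
\item with positive probability, $\xi$ and $\eta$ are joined by a geodesic in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma=1$, use the first half of the walk in Lemma \ref{pingpong}, and take $v=c'$.
So assume $\sigma<1$.

(1) Enumerate the rational triples $(s_0,s_1,\beta)$ with $0\le s_0<s_1\le1$ and $0<\beta\le1$.
Choose a point $\zeta$ for each word in the event of Lemma \ref{pingpong}.
For the $i$th triple, let $\Delta_i$ be the infimum over $c,v$ of the largest value of $\frac1nd(\exp(tv(j)),r_j(t))$ for $s_0n\le j\le s_1n$ and $0\le t\le\beta n$.

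A flat rectangle in $X$ is totally geodesic, so it is ruled by a parallel field at any prescribed angle to its base.
Hence Definition \ref{exact} and \eqref{strip} give the following: for any sequence of these words and any nonprincipal ultrafilter, some $\Delta_i$ tends to $0$.
It follows that there is $i$ with $\inf_{\eps>0}\limsup_n\PP(\Delta_i\le\eps)>0$.
Indeed, otherwise choose $\eps_i>0$ with $\limsup_n\PP(\Delta_i\le\eps_i)<2^{-i}/10$.
Then for each $J$ and all large $n$, some word has $\Delta_i>\eps_i$ for every $i\le J$, which is a contradiction.
For this $i$, use the part of the walk between times $s_0n$ and $s_1n$.

(2) By ergodicity, there is almost surely a line $c$ from $\eta$ to $\xi$.
It satisfies $d(c(j),w_jo)=o(j)$.
Take $(\w,z)$ distributed according to a lift.
Since $\angle(z,\xi)+\angle(z,\eta)=\pi$, the angles that $z$ makes with $\xi$ and $\eta$ at each point of $c$ equal these Tits angles.
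So the rays from $c$ to $z$ fill a flat half-plane.
Take $\zeta=z$, and let $v$ point to $z$.
\end{proof}

\subsection{Exponents}
Let $\varphi_t$ be the geodesic flow on $SX$, with the Sasaki metric.

\begin{lemma}\label{slopes}
Let $x_m$ and $\tilde x_m$ be orbits of $\varphi$ on $[0,jm]$, where $m\to\infty$ and $j$ is fixed.
Suppose that for all $s<s'$ in $[0,j]$, the singular values of $d\varphi$ along $x_m|_{[sm,s'm]}$ are $e^{(s'-s)\chi_im+o(m)}$, where $\chi_1\le\chi_2\le\cdots$.
Suppose also that $d(x_m,\tilde x_m)\le e^{-\lambda_0m+o(m)}$ throughout, for some $\lambda_0>0$.
Then along any nonprincipal ultrafilter,
\[
f(s)=\lim\tfrac1m\log d\bigl(x_m(sm),\tilde x_m(sm)\bigr)
\]
is identically $-\infty$, or is convex and piecewise linear with slopes among the $\chi_i$.
\end{lemma}

\begin{proof}
We first treat the linearization.
Let $A_s$ be $d\varphi$ along $x_m|_{[0,sm]}$.
Let $e_1,e_2,\dots$ be an orthonormal basis of singular vectors of $A_j$, in increasing order, and put $V_i=\operatorname{span}(e_1,\dots,e_i)$.
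Over $[0,j]$, the volume of $V_i$ grows at the rate $\chi_1+\dots+\chi_i$.
This is the least possible rate over each of $[0,s]$ and $[s,j]$, so it is the rate over both.
Therefore the singular values of $A_s|_{V_i}$ agree with the $i$ smallest singular values of $A_s$, up to $e^{o(m)}$.
In particular $|A_se_i|\le e^{s\chi_im+o(m)}$.

Comparing with $\det A_s$, we see that the vectors $e^{-s\chi_im}A_se_i$ form a basis with distortion $e^{o(m)}$.
Hence
\[
\Bigl|A_s\sum J_ie_i\Bigr|=e^{o(m)}\max_i|J_i|e^{s\chi_im}.
\]
The same argument applies on any subinterval.

The first two derivatives of $\varphi_t$ are bounded by $Ce^{C|t|}$.
So $f$ is Lipschitz or identically $-\infty$.
On an interval of length $\eps m$, the difference of the two orbits follows the linearization with relative error at most $e^{(C\eps-\lambda_0)m+o(m)}$.
For small $\eps$ this tends to $0$.
Thus $f$ is locally a maximum of linear functions with slopes $\chi_i$.
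\end{proof}

\subsection{Independence near the poles}

\begin{proposition}\label{regular}
Suppose $(M,\sigma)$ is ruled.
Then it has a lift with the following property, for some $L\ge2$.
The pair consisting of $z+L\xi$ and the future is independent of the past, and the pair consisting of $z+L\eta$ and the past is independent of the future.
\end{proposition}

\begin{proof}
Choose $\zeta,c,v$ as functions of $g_1,\dots,g_n$ on the event where they exist.

\emph{Step 1: a scale with constant exponents.}
For an interval $I$, let $S_i(I)$ be the logarithm of the norm of the $i$th exterior power of $d\varphi$ along $c'|_I$.
This is subadditive, and $|S_i(I)|\le C|I|$.
Let $k$ be uniform in $[0,n]$, and let $I_p$ be the dyadic subinterval of level $p$ containing $k$.
Then $S_i(I_p)/|I_p|$ is a bounded submartingale in $p$.
So the expected squares of its increments over disjoint ranges of levels have bounded sum.

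Let $p_{\max}\to\infty$ slowly, and let $r\to\infty$ much more slowly.
We can then find $p\le p_{\max}$ with the following property.
Except with probability $o(1)$, on every subinterval $I\subset I_p$ of level $p+r$ and for every $i$, the ratio $S_i(I)/|I|$ is within $4^{-r}$ of $S_i(I_p)/|I_p|$.
Put $m=\lfloor2^{-r/2}|I_p|\rfloor$.
Apply subadditivity to an arbitrary interval $I\subseteq I_p$ and to its complement.
This gives $S_i(I)=|I|\,S_i(I_p)/|I_p|+o(m)$.
So the singular values over $I$ are $e^{|I|\chi_i+o(m)}$, for bounded numbers $\chi_i$ depending on $I_p$ and the word.
Since $p_{\max}$ grows slowly, the errors in \eqref{strip} and \eqref{ruled} are $o(m)$.
Also $m=o(n)$.

Pass to a subsequence on which $(\chi_i)$ converges in law.
Then there is $\chi>0$ such that, with conditional probability at least $\frac12$, each $\chi_i$ is either $o(1)$ or at least $\chi$ in absolute value.
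Let $A_n$ be the event that $\zeta,c,v$ exist and all of the above holds.
It depends on $k$ only through $I_p$.
Lemma \ref{lift} now gives a lift, which we fix.

Choose $C_0$ so that $u\mapsto\exp(tu)$ is $e^{C_0t}$-Lipschitz on $SX$ for $t\ge1$.
Put $L=\max\{2,(C_0+1)/\chi\}$.
By symmetry it suffices to treat $z+L\xi$.

\emph{Step 2: two cells determine a distant point.}
Fix $K\ge1$, an integer $J>LK$, and $0<\lambda_0<1$.
Put $\lambda=(C_0+1)K$.
Let $k_0\ge k$ be the first multiple of $m$, and let $k_1\ge k_0$ be the first multiple of $Jm$.
We discard those $k$ for which $k_1-k_0<LKm$, or for which $[k_0-m,k_1]$ is not contained in $I_p$.
They form a fraction $O(LK/J)+o(1)$ of all times.
Put
\[
y=\exp\bigl(Km\,v(k_0+LKm)\bigr).
\]

Partition $SX$ into cells of diameter at most $e^{-\lambda_0m}$, and partition the bundle of pairs of unit vectors into cells of diameter at most $e^{-\lambda m}$.
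We may arrange that at most $e^{C(R+\lambda_0m+1)}$ cells of the first kind, and at most $e^{C(R+\lambda m+1)}$ of the second, lie over any ball of radius $R$.
On $A_n$, let
\[
U_0=\text{the cell of }w_{k_1}^{-1}c'(k_0),\qquad
U_1=\text{the cell of }w_{k_1}^{-1}\bigl(c'(k_1),v(k_1)\bigr).
\]
Off $A_n$, give both a dummy value.

We claim that for large $n$, the pair $(U_0,U_1)$ determines $w_{k_1}^{-1}y$ to within distance $1$.
Consider a sequence of pairs of words in $A_n$ with the same cells, and translate each by its $w_{k_1}^{-1}$.
By convexity, the two geodesics are $Ce^{-\lambda_0m}$-close in $SX$ on all of $[k_0,k_1]$.
Apply Lemma \ref{slopes}, measuring time from $k_0$.
The function $f$ is convex, is negative at $0$, is at most $-\lambda$ at the right end, and has no slope in $(-\chi,0)$.
Hence $f(s)\le\max\{-\chi s,-\lambda\}$.
Since $\chi LK\ge\lambda$, the geodesics are $e^{-\lambda m+o(m)}$-close on $[k_0+LKm,k_1]$.

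The two fields $v$ are parallel, and they are $e^{-\lambda m}$-close at $k_1$.
As the curvature is bounded, they are $e^{-\lambda m+o(m)}$-close at $k_0+LKm$.
So the two points $y$ are within $e^{-Km+o(m)}$ of each other.
This proves the claim.

\emph{Step 3: the cells carry little information about recent steps.}
Write $\mathsf H$ for Shannon entropy, $\mathsf I$ for mutual information, and $g_{>k}=(g_{k+1},\dots,g_n)$.
On $A_n$, the point $c(j)$ is within $o(m)$ of $w_jo$.
Therefore
\[
\mathsf H(U_0\mid g_{>k_0})\le C\lambda_0m+o(m),\qquad \mathsf H(U_1)\le C\lambda m+o(m).
\]
Here $U_0$ is shared by $m$ consecutive times $k$, and $U_1$ by the retained times in a block of length $Jm$.
By the chain rule, the average over retained $k$ of $\mathsf I(U_0,U_1;g_k\mid g_{>k})$ is at most
\[
C(\lambda_0+\lambda/J)+o(1).
\]
Fix $t\ge1$.
The chain rule gives $t$ times this bound for the block $(g_{k-t+1},\dots,g_k)$ in place of $g_k$.
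That block is independent of $g_{>k}$.
By Pinsker's inequality, it is therefore close to independent of $(U_0,U_1,g_{>k})$, on average over $k$.
The error in total variation tends to $0$ as $n\to\infty$, then $J\to\infty$, and then $\lambda_0\to0$.
Note that $U_0$ records whether $A_n$ occurs.

\emph{Step 4: passage to the limit.}
By Step 2, the triple $(U_0,U_1,g_{>k})$ determines $w_k^{-1}y$ to within distance $1$.
These points leave every compact set.
Let $u\in\bd X$ be a limit of them in law, jointly with $(\w,z)$.

In the coordinates \eqref{strip}, the vector from $w_ko$ to $y$ is $Km(\mathbf v+L'\mathbf e)$, where $L\le L'\le L+1/K$.
By \eqref{lsc}, $\angle(u,z)$ and $\angle(u,\xi)$ are at most the corresponding Euclidean angles, whose sum is $\angle(z,\xi)$.
So $u$ is the direction of $z+L'\xi$ for some such $L'$.
In particular it is within $O(1/K)$ of the direction of $z+L\xi$.

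Test Step 3 against continuous functions of $u$ and finitely many steps.
Take the limits indicated there, and then let $K\to\infty$.
We conclude that $z+L\xi$ and the future are jointly independent of the past.
\end{proof}

\section{Orthogonal Directions}\label{sec:dim}

\begin{standing}
In this section we assume that every pair $(M,\sigma)$ is ruled, and we derive a contradiction.
\end{standing}

\subsection{Families}
To \emph{resample the past} of $\w$ is to replace it by an independent one, keeping the future.
Resampling the future is defined in the same way.

\begin{definition}
A \emph{family} is a measurable, equivariant assignment of a nonempty compact set $\cE(\w)$ of tuples $E=(e_1,\dots,e_k)$ in $P(\w)$, together with constants $L_1,\dots,L_k\ge2$, such that:
\begin{enumerate}
\item each $|e_l|\le1$ and each $s(e_l)$ is a constant, independent of $\w$ and $E$;
\item the set of tuples $(e_l+L_l\xi)_l$ is almost surely unchanged by resampling the past;
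\item the set of tuples $(e_l+L_l\eta)_l$ is almost surely unchanged by resampling the future.
\end{enumerate}
The family is \emph{rigid} if every $\ip{e_i}{e_j}$ is constant.
We allow $k=0$.
\end{definition}

Suppose $\w'$ is obtained from $\w$ by resampling the past.
Each $E\in\cE(\w)$ then has a \emph{transport} $E'\in\cE(\w')$, characterized by $e_l'+L_l\xi=e_l+L_l\xi$.
By \eqref{translate}, transport preserves the inner products between coordinates.
The same holds when the future is resampled.
This allows the following constructions.

Products of families are families.
A closed condition on inner products between coordinates cuts out a family, provided the result is almost surely nonempty.
Every family contains a rigid one.
To see this, maximize the inner products one at a time: each maximum is attained by upper semicontinuity, and is constant by ergodicity.
Finally, to a rigid family we may add the point with a given parameter on $[e_i,e_j]$ as a new coordinate, with constant $\max\{L_i,L_j\}$.

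For each minimal set $M$ and each $0<\sigma\le d_M$, there is a family $\mathcal Q_{M,\sigma}$ of single points of $M$ of height $\sigma$.
Namely, take the lift of Proposition \ref{regular}, and let $\mathcal Q_{M,\sigma}(\w)$ be the support of the conditional law of $z$ given $\w$.
The translations of $P(\w)$ are continuous on the compact set of unit vectors of height $\sigma$.
So conditions (2) and (3) follow from the independence in that proposition.

Let $E'$ be the transport of $E$ to $\w'$, whose backward limit point is $\eta'$.
Then
\[
e_l'+L_l\eta'=(e_l+L_l\xi)+2L_l\eta',\qquad e_l+L_l\xi=(e_l'+L_l\eta')+2L_l\xi .
\]
So \eqref{super} and \eqref{translate} give, for all $x\in P(\w)$,
\begin{align}
\ip x{e_l'+L_l\eta'}&\ge\ip x{e_l}+L_ls(x)+2L_l\ip x{\eta'},\label{out}\\
\ip x{e_l}&\ge\ip x{e_l'+L_l\eta'}+L_ls(x).\label{back}
\end{align}

\subsection{An extremal problem}
The \emph{deficit} of $x\in P(\w)$ is $\delta(x)=D(x)-s(x)$.
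It is nonnegative, convex, and $2$-Lipschitz.
A system of \emph{weights} for a family consists of numbers $\eps_l>0$ with
\[
\Lambda:=\sum\eps_lL_l\le\frac1{8N}.
\]
For $E\in\cE(\w)$ and $x\in P(\w)$, put
\[
F_E(x)=-D(x)+\sum_l\eps_l\bigl(\ip x{e_l}-L_l\delta(x)\bigr).
\]

\begin{proposition}\label{step}
Let $\cE$ be a family with weights.
There are constants $\psi\in[-2,2]$ and $L_0$ such that the following hold.
\begin{enumerate}
\item Almost surely, $F_E(x)\le\psi|x|$ for all $E\in\cE(\w)$ and $x\in P(\w)$.
\item For every small $\delta_0>0$, there is a rigid family of tuples $(E,\alpha,q)$, with $E\in\cE(\w)$ and $|\alpha|=|q|=1$, such that
\begin{gather*}
F_E(\alpha)=\psi,\qquad D(q)=D(\alpha),\qquad\delta(\alpha)=0,\qquad\delta(q)=\delta_0,\\
\ip q{e_l}\ge\ip\alpha{e_l}-L_l\delta_0\quad\text{for all }l,\qquad
\frac{\delta_0}{2N}\le d(\alpha,q)^2\le2L_0\delta_0 .
\end{gather*}
\end{enumerate}
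\end{proposition}

\begin{proof}
For $x\in T$, put
\[
\Psi(x,\w)=(1-\Lambda)\ip x\eta+\max_{E\in\cE(\w)}\sum_l\eps_l\ip x{e_l+L_l\eta}.
\]
Lemma \ref{maxp} applies to $\Psi$, and $|\Psi|\le2|x|$.
Let $\psi$ be the maximum of $\EE\Psi$ on $\bd Y$.
Given $x\in P(\w)$ and $E\in\cE(\w)$, resample the past and average \eqref{out} over $\eta'$.
This gives $F_E(x)\le\EE\Psi(x,\cdot)\le\psi|x|$, which is (1).

\emph{The point $\alpha$.}
Let $M$ be a minimal set on which $\EE\Psi=\psi$, and write $\bar d=d_M$.
Let $L_0$ be the constant of the family $\mathcal Q_{M,\bar d}$, and take $\alpha\in\mathcal Q_{M,\bar d}(\w)$.
Then $\delta(\alpha)=0$.
After resampling the past, almost surely $\Psi(\alpha,\w')=\psi$ and $\ip\alpha{\eta'}=-\bar d$.
Take a tuple attaining the maximum in $\Psi(\alpha,\w')$, and transport it back to $E\in\cE(\w)$.
By \eqref{back}, $\sum\eps_l\ip\alpha{e_l}\ge\psi+\bar d$.
So this inequality cuts out a family of tuples $(E,\alpha)$, and on it $F_E(\alpha)=\psi$ by (1).
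Let $\cE_1$ be a rigid subfamily.
Write $e_0=\alpha$ and $c_l=\ip\alpha{e_l}$ for $l\ge0$.
Then $\psi=\sum_{l\ge1}\eps_lc_l-\bar d$.

\emph{The point $q$.}
Lemma \ref{maxp} also applies to
\[
\Psi_1(x,\w)=\max_{\cE_1(\w)}\ \min_{l\ge0}\ \bigl(\ip x{e_l+L_l\eta}-c_l+L_l\bar d\,\bigr).
\]
Fix a typical $\w$ and a member $(E,\alpha)$ of $\cE_1(\w)$.
By \eqref{out} and \eqref{const}, $\Psi_1(\alpha,\w')\ge0$ for almost every resampled past.
So $\EE\Psi_1\ge0$ at one point of $M$.
Hence $\Psi_1(x,\cdot)\ge0$ almost surely, for every $x\in M$.

Let $0<\delta_0<\bar d$ and $q\in\mathcal Q_{M,\bar d-\delta_0}(\w)$.
Resample the past, take a tuple attaining the maximum in $\Psi_1(q,\w')\ge0$, and transport it back.
By \eqref{back},
\begin{equation}\label{near}
\ip q{e_l}\ge c_l-L_l\delta_0\qquad(l\ge0).
\end{equation}
So \eqref{near} cuts out a family of tuples $(E,\alpha,q)$.
Take a rigid subfamily, and put $\rho=d(\alpha,q)$.
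The case $l=0$ of \eqref{near} says that $\rho^2\le2L_0\delta_0$.

\emph{The lower bound on $\rho$.}
Fix a typical $\w$ and a member of this family.
Resample the past $N$ times independently, obtaining $\w_a$ with backward limit points $\eta_a$.
Let $(E^a,\alpha_a,q_a)$ be the transports.
By \eqref{const}, $\alpha\in P(\w_a)$.
Since $\alpha+L_0\xi=\alpha_a+L_0\xi$, it follows that $\alpha_a=\alpha$.
The point $q_a\in M$ depends only on $\eta_a$ and the fixed data.
So almost surely
\[
\ip{q_a}{\eta_j}=-\bar d\quad(a\ne j),\qquad\ip{q_j}{\eta_j}=-\bar d+\delta_0 .
\]
For $a\neq j$, inequalities \eqref{out} and \eqref{near} now give
\begin{equation}\label{others}
\ip{q_a}{e_l^j+L_l\eta_j}\ge c_l-L_l\bar d-2L_l\delta_0 .
\end{equation}
The closed convex hull $B_j$ of $\{q_a:a\ne j\}$ is separable, and is independent of the past of $\w_j$.
By Lemma \ref{maxp}(1), almost surely $\Psi(x,\w_j)\le\psi|x|$ for all $x\in B_j$.

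Let $z$ be the barycenter of the $q_a$.
By Lemma \ref{bary}, $z\in B_j$ for some $j$, and $\ip z{\eta_j}\ge-\bar d+\delta_0/N$.
By concavity, \eqref{others} holds with $z$ in place of $q_a$.
Also $1\ge|z|\ge\ip z\alpha\ge1-\rho^2/2$.
Therefore
\[
(1-\Lambda)\Bigl(-\bar d+\frac{\delta_0}N\Bigr)+\sum_{l\ge1}\eps_lc_l-\Lambda\bar d-2\Lambda\delta_0
\le\Psi(z,\w_j)\le\psi+\rho^2 .
\]
The left side equals $\psi+\bigl(\frac{1-\Lambda}N-2\Lambda\bigr)\delta_0$, which is at least $\psi+\delta_0/2N$.
\end{proof}

\subsection{Iteration}

\begin{proposition}\label{core}
The standing hypothesis of this section is contradictory.
\end{proposition}

\begin{proof}
We construct the configuration excluded by Lemma \ref{right}.
Let $\cE_1$ be the empty family.
Suppose a weighted family $\cE_b$ has been constructed.
Write $F_b$ and $\psi_b$ for its functional and its constant.
Apply Proposition \ref{step} with a small number $\delta_b$ in the role of $\delta_0$, obtaining $\alpha_b$ and $q_b$.
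Put $\rho_b=d(\alpha_b,q_b)$.
Then $\delta_b\le2N\rho_b^2$, and $\rho_b\to0$ as $\delta_b\to0$.
How small $\delta_b$ must be is specified below; it depends only on the choices made before stage $b$.

Put $K_1=\{q_1\}$.
For $b\ge2$, form $K_b$ by subdividing each segment $[e,q_b]$, $e\in K_{b-1}$, into pieces of length at most $\eps_*\rho_b/16$.
Let $\cE_{b+1}$ be a rigid family whose coordinates are those of $\cE_b$, then $\alpha_b$, and then the points of $K_b$.
Repeated coordinates are allowed.
Keep the old weights.
Choose the new weights, and all later ones, so small that $\Lambda\le1/8N$ always holds and
\begin{itemize}
\item[(a)] the terms of $F_N$ coming from $\alpha_b$ and all later coordinates have total Lipschitz constant at most $\delta_b$;
\item[(b)] those coming from coordinates later than $\alpha_b$ have total Lipschitz constant at most $\tau_b\delta_b/2$, where $\tau_b$ is the weight of $\alpha_b$.
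\end{itemize}

After stage $N$, fix a typical $\w$ and one member of the last family.
Its initial coordinates are members of all the earlier families.
Put $\alpha=\alpha_N$.

We first show that
\begin{equation}\label{pin}
d(\alpha,\alpha_b)\le\delta_b .
\end{equation}
For $b<N$, Proposition \ref{step} gives $F_N(\alpha)\ge F_N(\alpha_b)$ and $F_b(\alpha)\le F_b(\alpha_b)$.
Both points have deficit $0$.
Subtracting and using (b),
\[
0\le-\tfrac12\tau_b\,d(\alpha,\alpha_b)^2+\tfrac12\tau_b\delta_b\,d(\alpha,\alpha_b).
\]
This proves \eqref{pin}.

Now fix $b$ and put $\rho=d(\alpha,q_b)$.
If $\delta_b$ is small, then $\rho_b/2\le\rho\le2\rho_b$, and so $\delta_b\le8N\rho^2$.
By \eqref{pin}, we have $D(q_b)\le D(\alpha)+\delta_b$, and
\begin{equation}\label{chord}
\ip{q_b}{e_l}\ge\ip\alpha{e_l}-(L_l+1)\delta_b
\end{equation}
for every coordinate $e_l$ of $\cE_b$.

We show by induction that $d(\alpha,K_b)\ge\rho_b/8$ and that conditions (1) and (2) of Lemma \ref{right} hold.
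The case $b=1$ is done.
Let $b\ge2$ and $e\in K_{b-1}$, and let $\eps_e$ and $L_e$ be the weight and constant of $e$.
Let $x_t$, $0\le t\le1$, be the segment from $\alpha$ to $q_b$.
It lies in $P(\w)$, and $|x_t|^2=1-t(1-t)\rho^2$.
By Proposition \ref{step}(1),
\[
F_N(x_t)-F_N(\alpha)\le\psi_N(|x_t|-1)\le2t\rho^2 .
\]
For a lower bound, use convexity of $D$ and $\delta$, concavity of $\ip\cdot{e_l}$, inequality \eqref{chord} for the coordinates other than $e$, and (a).
They give
\[
F_N(x_t)-F_N(\alpha)\ge\eps_e\bigl(\ip{x_t}e-\ip\alpha e\bigr)-5t\delta_b .
\]
Consequently
\[
d(x_t,e)^2\ge d(\alpha,e)^2-C_bt\rho^2 ,
\]
where $C_b$ depends only on $N$ and $\eps_e$.
On the other hand, \eqref{chord} for $e$ gives
\[
d(q_b,e)^2\le d(\alpha,e)^2+C_b\rho^2 ,
\]
after enlarging $C_b$ in terms of $L_e$.

By induction, $d(\alpha,e)\ge\rho_{b-1}/8$.
The first variation formula and the law of cosines now give
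\[
\cos\angle_\alpha(e,q_b)\le\frac{4C_b\rho}{\rho_{b-1}},\qquad
\cos\ca_\alpha(e,q_b)\ge-\frac{4C_b\rho}{\rho_{b-1}} .
\]
Both $C_b$ and $\rho_{b-1}$ are fixed before $\delta_b$ is chosen.
So for small $\delta_b$, condition (2) holds and $d(e,q_b)\le d(\alpha,e)+\rho/2$.
Every point of $[e,q_b]$ is then at distance at least
\[
\tfrac12\bigl(d(\alpha,e)+\rho-d(e,q_b)\bigr)\ge\rho_b/8
\]
from $\alpha$.
Condition (1) follows from the mesh of the subdivision.
This completes the induction, and contradicts Lemma \ref{right}.
\end{proof}

\subsection{The main theorems}\label{sec:end}
We now drop the standing hypotheses.

\begin{theorem}[Theorem \ref{A}]\label{thmA}
If $X$ has exact strips, then every subgroup of $\Gamma$ is virtually abelian or contains a nonabelian free group.
\end{theorem}

\begin{proof}
Otherwise Lemma \ref{reduce} provides $H$ and $Y$.
For any $\mu$, every pair $(M,\sigma)$ is ruled by Lemma \ref{two}(1).
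This contradicts Proposition \ref{core}.
\end{proof}

\begin{theorem}[Theorem \ref{B}]\label{thmB}
Suppose $H_0\le\Gamma$ is not virtually abelian and contains no nonabelian free group.
Then $H_0$ has a finitely generated subgroup such that every symmetric, finitely supported, generating random walk on it has positive drift, and almost surely $\xi$ and $\eta$ are at Tits distance $\pi$ and are not joined by a geodesic.
\end{theorem}

\begin{proof}
The conclusion is invariant under conjugation, so it suffices to prove it for the group $H$ of Lemma \ref{reduce}.
That lemma gives positive drift.
If $\xi$ and $\eta$ were joined with positive probability, Lemma \ref{two}(2) would contradict Proposition \ref{core}.
Their angle is $\pi$, and points at Tits distance greater than $\pi$ are joined by a geodesic \cite[II.9.21]{bh}.
So their Tits distance is exactly $\pi$.
\end{proof}

\begin{remark}
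Exactness enters only in Step 2 of Proposition \ref{regular}, where parallel transport carries the direction of the strip along $c$ without exponential loss.
Section \ref{sec:dim} uses no smoothness.
It applies in any proper $\mathrm{CAT}(0)$ space with finite-dimensional Tits boundary, once $D$ is positive and the families $\mathcal Q_{M,\sigma}$ exist.
\end{remark}

\end{document}
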